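\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lk}{\mathfrak{k}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lq}{\mathfrak{q}}
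\newcommand{\Lz}{\mathfrak{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Small invariant sets with full projection]
{Small invariant sets of geodesic flows\\ that project onto a locally symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Y$ be a closed locally symmetric space of noncompact type. We determine how small a closed invariant set of the geodesic flow can be if it projects onto $Y$. On each ergodic submanifold of the unit tangent bundle, the infimum of the topological entropies of such sets is exactly half the entropy of the flow. For a hyperbolic $n$-manifold the infimum of their Hausdorff dimensions is $n$. If $Y$ is irreducible, the sets can be chosen to miss any given proper closed invariant set, so infinitely many of them are pairwise disjoint. Corresponding results are proved for compact parts of spaces of finite volume.
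\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invariant sets with full projection.}

Let $Y$ be a complete connected Riemannian manifold, $S(Y)$ its unit tangent bundle, $\pi:S(Y)\to Y$ the footpoint map, and $\gamma_t$ the geodesic flow. A $\gamma_t$-invariant set $\Lambda\subset S(Y)$ satisfies $\pi(\Lambda)=Y$ precisely when every point of $Y$ lies on a complete geodesic belonging to $\Lambda$. When $\Lambda$ is compact, we write $\htop(\Lambda)$ for the topological entropy of the flow on $\Lambda$.

On a closed manifold of negative curvature almost every orbit is dense, and it is not evident that a \emph{proper closed} invariant set can project onto $Y$. The study of such sets was begun by Burns and Pollicott \cite{BP}. It was continued by Buyalo, Schroeder and Walz \cite{BSW}, Schroeder \cite{Sch}, Buyalo and Schroeder \cite{BS}, and Reinold \cite{Rei}, for various classes of manifolds of nonpositive curvature.

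Suppose now that $Y$ is locally symmetric of noncompact type. Following Mautner \cite{Mau}, one decomposes $S(Y)$ into closed invariant submanifolds, namely the images of the orbits in $S(\tilde Y)$ of the identity component of the isometry group of the universal cover $\tilde Y$. As in \cite{AGK}, we call them {\sl ergodic submanifolds}. In rank one the only ergodic submanifold is $S(Y)$. The closest earlier result in this setting is due to An, Guan and Kleinbock.

\begin{theorem}[{\cite[Theorem B2]{AGK}}]\label{T:AGK}
Every finite subset of an ergodic submanifold $\E$ is disjoint from some closed invariant set $\Lambda\subset\E$ with $\pi(\Lambda)=Y$.
\end{theorem}

The set in Theorem \ref{T:AGK} consists of all orbits that miss a sufficiently small open set, so it is obtained by deleting very little. This leaves open the extremal problem.

\begin{problem}\label{Pr}
How small, in entropy or in dimension, can a closed invariant set $\Lambda$ with $\pi(\Lambda)=Y$ be?
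\end{problem}

We have not found Problem \ref{Pr} stated in print, and we know of no upper bound for it apart from those implicit in the constructions just cited. In this paper we find the exact infimum of the entropy for all closed locally symmetric spaces of noncompact type, and the exact infimum of the dimension for closed hyperbolic manifolds.

\subsection{The entropy threshold.}

From now on, $Y$ is a connected locally symmetric space of noncompact type and of finite volume. For $\xi\in S(Y)$, let $h(\xi)$ be the sum, with multiplicities, of the positive Lyapunov exponents of the geodesic flow at $\xi$. The function $h$ is continuous, and on each ergodic submanifold $\E$ it has a constant value $h(\E)>0$. If $Y$ is closed, then $h(\E)=\htop(\E)$. We begin with the lower bound.

\begin{customthm}{A1}\label{A1}
If $\Lambda\subset S(Y)$ is a compact invariant set and $\pi(\Lambda)$ has positive volume, then
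$$\htop(\Lambda)\ge\tfrac12\min_{\xi\in\Lambda}h(\xi).$$
\end{customthm}

This is the easier direction. It rests on a bound for the volume of the projection of a two-sided Bowen ball. An estimate of the same kind was used by Han \cite[Lemma 4.1]{Han} to study invariant measures in negative curvature. Our main result says that the bound is sharp even when \emph{every} point has to be covered.

\begin{customthm}{A2}\label{A2}
Let $\E\subset S(Y)$ be an ergodic submanifold, $Q\subset Y$ a compact set, and $\varepsilon>0$. Then there is a compact invariant set $\Lambda\subset\E$ such that
$$\pi(\Lambda)\supset Q\qquad\text{and}\qquad\htop(\Lambda)\le\tfrac12h(\E)+\varepsilon.$$
\end{customthm}

Taking $Q=Y$, we obtain the following answer to Problem \ref{Pr}.

\begin{corollary}\label{C:inf}
Let $Y$ be closed. The infimum of $\htop(\Lambda)$ over the closed invariant sets $\Lambda\subset\E$ with $\pi(\Lambda)=Y$ equals $\frac12\htop(\E)$. The infimum over the closed invariant sets $\Lambda\subset S(Y)$ with $\pi(\Lambda)=Y$ equals $\frac12\min_{\E}\htop(\E)$.
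\end{corollary}

We do not determine whether these infima are attained. For noncompact $Y$, Theorem \ref{A2} produces a bounded complete geodesic through each point. The existence of such geodesics is known: see \cite{Sch} for negative curvature in dimension at least three, and the recent theorem of Wu \cite{Wu} that bounded rays form a hyperplane absolute winning subset of each unit tangent sphere of $Y$. What is new here is the optimal bound on the size of one invariant set that serves all points of $Q$.

\subsection{Equidistribution and disjoint sets.}

Call $Y$ {\sl irreducible} if no finite cover of $Y$ is a nontrivial Riemannian product. This is automatic in rank one. Let $m_\E$ denote the natural homogeneous probability measure on $\E$, which in rank one is the Liouville measure. Although the sets in Theorem \ref{A2} have only about half the entropy, all their orbits can be made nearly equidistributed.

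\begin{customthm}{B}\label{B}
Let $Y$ be irreducible, and let $\E$, $Q$, $\varepsilon$ be as in Theorem \ref{A2}. Let $f_1,\dots,f_l\in C_c(\E)$, let $\Lambda'\subsetneq\E$ be a closed invariant set, and let $\Xi\subset\E$ be finite. Then the set $\Lambda$ in Theorem \ref{A2} can be chosen so that
\begin{itemize}
\item[(1)] for some $S_0$ and all $S\ge S_0$, $\xi\in\Lambda$ and $1\le i\le l$,
$$\left|\frac1S\int_0^Sf_i(\gamma_t\xi)\,dt-\int f_i\,dm_\E\right|\le\varepsilon;$$
\item[(2)] $\Lambda\cap(\Lambda'\cup\Xi)=\emptyset$.
\end{itemize}
In particular, there are infinitely many pairwise disjoint sets $\Lambda$ as in Theorem \ref{A2}.
\end{customthm}

For closed irreducible $Y$, part (2) strengthens Theorem \ref{T:AGK}. The avoided set $\Lambda'$ may, for instance, consist of all orbits that miss an arbitrarily small ball.

\subsection{Hausdorff dimension on hyperbolic manifolds.}

Ledrappier and Lindenstrauss \cite{LL} proved that on a closed surface an invariant measure of dimension greater than $2$ has an absolutely continuous projection. Hovila, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Ledrappier \cite{HJJL} exhibited natural invariant sets of dimension exactly $2$ whose projections have zero area. These results concern positive area, and they do not produce interior points. The next theorem shows that covering the whole manifold has the same critical dimension.

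\begin{customthm}{C}\label{C}
Let $Y$ be a closed hyperbolic $n$-manifold, $n\ge2$. The infimum of the Hausdorff dimensions of the closed invariant sets $\Lambda\subset S(Y)$ with $\pi(\Lambda)=Y$ equals $n$.
\end{customthm}

For comparison, $S(Y)$ has dimension $2n-1$.

\subsection{Organization of the paper.}

In \S\ref{S:main} we state Theorem \ref{T:main}, the homogeneous form of our construction. The Lie-theoretic estimates are collected in \S\ref{S:Lie}. In \S\ref{S:random} we choose at random a small family of orbit segments of a fixed length. In \S\ref{S:proof} we select, one scale at a time, a direction whose past and future both follow segments from this family. The theorems stated above are deduced in \S\ref{S:geo}.

\section{Statement of the main theorem}\label{S:main}

\subsection{The homogeneous set-up}\label{S:setup}

Let $G$ be a connected semisimple Lie group with trivial center and no compact factors. Let $\theta$ denote a Cartan involution of $G$ and also of its Lie algebra $\Lg$. Let $K$ be the group of fixed points of $\theta$, and $\Lg=\Lk\oplus\Lp$ the Cartan decomposition. We give $\Lg$ the inner product $-\kappa(\cdot,\theta\,\cdot)$, where $\kappa$ is the Killing form. Let $\Gamma\subset G$ be a lattice, $X=G/\Gamma$, and $m$ the invariant probability measure on $X$. The Haar measure $m_G$ is normalized so that it agrees locally with $m$.

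Fix $\bv\in\Lp\sm\{0\}$ and put $g_t=\exp(t\bv)$, so that $\theta(g_t)=g_{-t}$. The operator $\ad\bv$ is self-adjoint. Let $\Ln$ be the sum of its eigenspaces with positive eigenvalue, and $\Lz$ its kernel. We have orthogonal decompositions
$$\Lg=\Lq\oplus\Ln,\qquad\Lq:=\theta\Ln\oplus\Lz.$$
Let $\lambda$ and $b$ be the smallest and the largest positive eigenvalue of $\ad\bv$, and put
$$h=h_\bv:=\tr(\ad\bv|_\Ln).$$
For $t\ge0$ we have
\begin{equation}\label{E:contr}
\|\Ad(g_t)W\|\le\|W\|\quad(W\in\Lq),\qquad
\|\Ad(g_{-t})U\|\le e^{-\lambda t}\|U\|\quad(U\in\Ln).
\end{equation}
The group $N=\exp\Ln$ is closed, nilpotent and simply connected. The map $\exp$ carries Lebesgue measure on $\Ln$ to a bi-invariant measure on $N$, and conjugation by $g_t$ multiplies this measure by $e^{ht}$.

\subsection{Invariant sets that meet $K$-orbits}

\begin{theorem}\label{T:main}
Suppose that the flow $(g_t)$ is mixing on $(X,m)$. Let $Q\subset X$ be compact, $f_1,\dots,f_l\in C_c(X)$, and $\varepsilon>0$. Then there is a compact $(g_t)$-invariant set $Z\subset X$ such that
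\begin{itemize}
\item[(i)] $Kx\cap Z\ne\emptyset$ for every $x\in Q$;
\item[(ii)] $\htop(Z)\le h/2+\varepsilon$;
\item[(iii)] for some $S_0$ and all $S\ge S_0$, $z\in Z$ and $1\le i\le l$,
$$\left|\frac1S\int_0^Sf_i(g_tz)\,dt-\int f_i\,dm\right|\le\varepsilon.$$
\end{itemize}
\end{theorem}

\begin{remark}
The factor $1/2$ arises as follows. There are about $e^{hT}$ distinguishable orbit segments of length $T$. At each scale, a small change of $k\in K$ offers about $e^{hT}$ ways to continue the orbit of $kx$, and each of them prescribes one segment in the future and one in the past. If every segment is retained with probability $p$, then about $p^2e^{hT}$ continuations remain. So $p$ can be nearly as small as $e^{-hT/2}$.

This counting is that of Erd\H{o}s's random construction of thin additive bases \cite{Er}. Producing an intersection of two Cantor sets from a compact set of configurations that can be revisited at every scale, and securing this property by a random choice, is an idea of Moreira and Yoccoz \cite{MY}. The proof of Theorem \ref{T:AGK} in \cite{AGK} also selects an element of $K$ for both time directions at once. No result of these papers is needed below.
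\end{remark}

\section{Some estimates for Bowen balls}\label{S:Lie}

\subsection{Bowen metrics}

Let $|g|$ be the distance from $g$ to $1_G$ in the right-invariant Riemannian metric defined by our inner product. Then
$$|g^{-1}|=|\theta(g)|=|g|,\qquad|gg'|\le|g|+|g'|,$$
$$|\exp W|\le\|W\|,\qquad|aga^{-1}|\le\|\Ad a\|\,|g|.$$
Fix $r_0\in(0,1)$, depending only on $G$, with the following properties. The map $\exp$ is a diffeomorphism on a neighborhood of the ball $\{\|W\|\le3r_0\}$; on this ball $|\exp W|\ge\|W\|/2$; and the image of this ball contains $\{|g|\le r_0\}$.

Write $g^{(t)}=g_tgg_{-t}$. For a compact interval $I\subset\RR$ define
$$|g|_I=\max_{t\in I}|g^{(t)}|,\qquad B_I(r)=\{g\in G:|g|_I\le r\},$$
$$d_I(x,y)=\min\{|g|_I:y=gx\}\qquad(x,y\in X).$$
Each $d_I$ is a metric that induces the topology of $X$, and its closed balls are the sets $B_I(r)x$. The metric $d:=d_{\{0\}}$ is the Riemannian distance on $X$. We will repeatedly use that
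$$d(g_tx,g_ty)\le d_I(x,y)\quad(t\in I),\qquad d_I(g_sx,g_sy)=d_{I+s}(x,y),$$
and that
\begin{equation}\label{E:theta}
|\theta(g)|_I=|g|_{-I}.
\end{equation}
We call $r>0$ an {\sl injectivity radius} for $\Omega\subset X$ if $g\mapsto gx$ is injective on $\{|g|\le r\}$ for every $x\in\Omega$. Every compact set has one.

\begin{lemma}\label{L:log}
Let $I$ be a compact interval containing $0$.
\begin{itemize}
\item[(1)] If $|g|_I\le r\le r_0$, then $g=\exp W$ with $\|\Ad(g_t)W\|\le2r$ for all $t\in I$.
\item[(2)] Let $2r$ be an injectivity radius for $\Omega$. If $g_tx\in\Omega$ and $d(g_tx,g_ty)\le r$ for all $t\in I$, then $d_I(x,y)\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Write $g=\exp W$ with $\|W\|\le3r_0$. Since $g^{(t)}=\exp(\Ad(g_t)W)$, the continuous function $t\mapsto\|\Ad(g_t)W\|$ takes no value in $(2r,3r_0]$ on $I$. So it is at most $2r$ at $t=0$, and hence on all of $I$.

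(2) Write $y=gx$ with $|g|\le r$. For $t\in I$ we have $g_ty=g^{(t)}g_tx$, and also $g_ty=g'g_tx$ for some $g'$ with $|g'|\le r$. By injectivity, $|g^{(t)}|\notin(r,2r]$. Continuity gives $|g|_I\le r$.
\end{proof}

\subsection{Volumes}

\begin{lemma}\label{L:vol}
For every $r\in(0,r_0]$ there is $C\ge1$ such that for all $T\ge0$,
$$C^{-1}e^{-hT}\le m_G\big(B_{[0,T]}(r)\big)=m_G\big(B_{[-T,0]}(r)\big)\le Ce^{-hT}.$$
\end{lemma}

\begin{proof}
The equality follows from \eqref{E:theta}. For $s>0$ put
$$A(s)=\{W+U:W\in\Lq,\ U\in\Ln,\ \|W\|\le s,\ \|\Ad(g_T)U\|\le s\}.$$
The Lebesgue measure of $A(s)$ is a constant multiple of $s^{\dim G}e^{-hT}$. By \eqref{E:contr} and Lemma \ref{L:log}(1),
$$\exp A(r/2)\subset B_{[0,T]}(r)\subset\exp\big(A(2r)\cap\{\|\cdot\|\le2r\}\big).$$
It remains to note that the Jacobian of $\exp$ is bounded above and below on the ball of radius $3r_0$.
\end{proof}

The two-sided ball $B_{[-T,T]}(r)$ has Haar measure of order $e^{-2hT}$. The next lemma bounds its image in the symmetric space.

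\begin{lemma}\label{L:proj}
Fix a $G$-invariant Riemannian metric on $K\backslash G$. There is a constant $C$, independent of $\bv$ and of $T\ge0$, such that the image of $B_{[-T,T]}(r_0/2)$ in $K\backslash G$ has volume at most $Ce^{-h_\bv T}$.
\end{lemma}

\begin{proof}
Let $g\in B_{[-T,T]}(r_0/2)$, and write $g=k\exp P$ with $k\in K$ and $P\in\Lp$. Then $\exp(2P)=\theta(g)^{-1}g$, and this element lies in $B_{[-T,T]}(r_0)$ by \eqref{E:theta}. By Lemma \ref{L:log}(1), $\exp(2P)=\exp W$ with $\|\Ad(g_t)W\|\le2r_0$ for $|t|\le T$. We have $\exp(\theta W)=\exp(-W)$, so $W\in\Lp$. Since $\exp$ is injective on $\Lp$, it follows that $W=2P$. Thus
$$\|P\|\le r_0,\qquad\|\Ad(g_T)P\|\le r_0.$$
Write $P=P_0+U-\theta U$ with $P_0\in\Lp\cap\Lz$ and $U\in\Ln$. By orthogonality, $\|P_0\|\le r_0$ and $\|\Ad(g_T)U\|\le r_0$. Using an orthonormal basis of $\Ln$ consisting of eigenvectors of $\ad\bv$, we see that $P$ lies in a box in $\Lp$ of volume at most $(2\sqrt2\,r_0)^{\dim\Lp}e^{-h_\bv T}$. Finally, the map $P\mapsto K\exp P$ has bounded Jacobian on $\{\|P\|\le r_0\}$.
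\end{proof}

\subsection{Replacing an element of $N$ by an element of $K$}

\begin{lemma}\label{L:K}
There are $r_1>0$ and $C_1\ge1$ such that:
\begin{itemize}
\item[(1)] the map $\Lq\times\Ln\to G$, $(W,U)\mapsto\exp(W)\exp(U)$, is a diffeomorphism on a neighborhood of $\{\|W\|\le r_1,\ \|U\|\le r_1\}$;
\item[(2)] for every $U\in\Ln$ with $\|U\|\le r_1$ there is $W\in\Lq$ with
$$\|W\|\le C_1\|U\|\qquad\text{and}\qquad\exp(W)\exp(U)\in K.$$
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from the inverse function theorem. For (2), note that the subspace $\Lk'=\{U+\theta U:U\in\Ln\}$ of $\Lk$ is a complement of $\Lq$ in $\Lg$. So the map
$$\Lq\times\Lk'\to G,\qquad(W,V)\mapsto\exp(-W)\exp(V),$$
is a diffeomorphism near the origin. Hence for small $U$ we can write $\exp U=\exp(-W)\exp(V)$, where $W$ is a smooth function of $U$ that vanishes at $U=0$.
\end{proof}

\section{A random family of orbit segments}\label{S:random}

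Throughout this section and the next, the hypotheses of Theorem \ref{T:main} are in force.

\subsection{Choice of constants}\label{S:const}

Choose a compact set $\Omega_0\supset Q$ with $m(\Omega_0)>9/10$. For $1\le j\le4$ let $\Omega_j$ be the closed $j$-neighborhood of $\Omega_0$, which is again compact. Fix $r\in(0,r_1]$ so small that the number
$$\delta:=3(C_1+1)r$$
has the following properties:
\begin{itemize}
\item $3\delta\le r_0$, and $3\delta$ is an injectivity radius for $\Omega_4$;
\item $|f_i(x)-f_i(y)|\le\varepsilon/4$ for all $i$ whenever $d(x,y)\le\delta$.
\end{itemize}
In particular $6r\le\delta<1$. Put $B=\{U\in\Ln:\|U\|\le r\}$.

The only parameter still to be chosen is the length $T$ of the segments. In what follows, $c$ and $C$ denote positive constants that may depend on the data fixed so far, but not on $T$ or on the points under consideration.

\subsection{Good segments}

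Put
$$\Delta_T^\pm(x)=\max_{1\le i\le l}\left|\frac1T\int_0^Tf_i(g_{\pm t}x)\,dt-\int f_i\,dm\right|$$
and
$$\cG_T^\pm=\big\{x\in\Omega_3:g_{\pm T}x\in\Omega_1,\ \Delta_T^\pm(x)\le\varepsilon/2\big\}.$$
The next lemma is proved by the thickening argument of Margulis; compare \cite{KM}.

\begin{lemma}\label{L:good}
If $T$ is sufficiently large, then for every $y\in\Omega_2$ each of the sets
$$\{U\in B:\exp(U)y\in\cG_T^+\},\qquad\{U\in B:\exp(\theta U)y\in\cG_T^-\}$$
occupies at least $3/4$ of the Lebesgue measure of $B$.
\end{lemma}

\begin{proof}
We treat the first set. The second is handled in the same way, with $-\bv$, $\theta\Ln$, $\theta\Lq$ in place of $\bv$, $\Ln$, $\Lq$.

Choose $(W,U)$ uniformly in $\{W\in\Lq:\|W\|\le r\}\times B$. By Lemma \ref{L:K}(1), the element $\exp(W)\exp(U)$ has a density in $L^1(G)$. Hence the point $\exp(W)\exp(U)y$ has a density $\phi_y\in L^1(X,m)$. Right translations act continuously on $L^1(G)$, so $y\mapsto\phi_y$ is continuous and the family $\{\phi_y:y\in\Omega_2\}$ is compact in $L^1(X,m)$.

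Let
$$E_T=g_{-T}(X\sm\Omega_0)\cup\{\Delta_T^+>\varepsilon/4\}.$$
By \eqref{E:contr}, the forward orbits of $\exp(U)y$ and $\exp(W)\exp(U)y$ stay within distance $r$ of each other. Also $\exp(U)y\in\Omega_3$. Therefore, if $\exp(U)y\notin\cG_T^+$, then $\exp(W)\exp(U)y\in E_T$ for every $W$ as above. So the proportion of such $U$ is at most $\int_{E_T}\phi_y\,dm$.

The ergodic theorem gives $m\{\Delta_T^+>\varepsilon/4\}\to0$. Together with mixing, this yields
$$\limsup_{T\to\infty}\int_{E_T}\phi_y\,dm\le m(X\sm\Omega_0)<\frac1{10}$$
for each $y$. Applying this to a finite $\frac1{10}$-dense subset of the family $\{\phi_y\}$, we see that for large $T$ the integral is less than $1/4$ for all $y\in\Omega_2$ at once.
\end{proof}

\subsection{The random choice}

\begin{proposition}\label{P:random}
If $T$ is sufficiently large, there are finite sets $D^\pm\subset\cG_T^\pm$ with
\begin{equation}\label{E:size}
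\#D^++\#D^-\le T^2e^{hT/2}
\end{equation}
and the following property. For all $y,z\in\Omega_2$ there are $U\in B$ and $a^\pm\in D^\pm$ such that
\begin{equation}\label{E:match}
d_{[0,T]}\big(\exp(U)y,a^+\big)\le r,\qquad d_{[-T,0]}\big(\exp(\theta U)z,a^-\big)\le r.
\end{equation}
\end{proposition}

\begin{proof}
Write $I^+=[0,T]$ and $I^-=[-T,0]$. Let $\cN^\pm$ be a maximal subset of $\cG_T^\pm$ whose points have mutual $d_{I^\pm}$-distances greater than $r/2$. The balls $B_{I^\pm}(r/4)a$, $a\in\cN^\pm$, are disjoint. By Lemma \ref{L:vol} and the choice of $r$, each has measure at least $ce^{-hT}$. Hence
\begin{equation}\label{E:net}
\#\cN^\pm\le Ce^{hT}.
\end{equation}
Let $p=Te^{-hT/2}$, which is less than $1$ for large $T$. Form $D^\pm$ by retaining each point of $\cN^\pm$ with probability $p$. All the choices, for both signs, are independent.

\smallskip
{\sl Step 1: one pair $(y,z)$.} Fix $y,z\in\Omega_2$. By Lemma \ref{L:good}, the set
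$$\cU=\big\{\exp U:U\in B,\ \exp(U)y\in\cG_T^+,\ \exp(\theta U)z\in\cG_T^-\big\}\subset N$$
has at least half the Haar measure of $\exp B$. Let $\{u_1,\dots,u_M\}$ be a maximal subset of $\cU$ with
\begin{equation}\label{E:sep}
|u_iu_j^{-1}|_{I^+}>r\qquad(i\ne j).
\end{equation}
Then $\cU$ is covered by the $M$ sets $\{u\in N:|u^{(T)}|\le r\}u_j$. Each of them has $e^{-hT}$ times the Haar measure of the compact set $\{u\in N:|u|\le r\}$. Thus
\begin{equation}\label{E:M}
M\ge ce^{hT}.
\end{equation}

We claim that for $i\ne j$,
\begin{equation}\label{E:sep2}
d_{I^+}(u_iy,u_jy)>r,\qquad d_{I^-}\big(\theta(u_i)z,\theta(u_j)z\big)>r.
\end{equation}
Indeed, suppose that $u_iy=gu_jy$ with $|g|_{I^+}\le r$. Since $|u_i|\le r$ and $|gu_j|\le2r$, injectivity gives $g=u_iu_j^{-1}$, which contradicts \eqref{E:sep}. Similarly, if $\theta(u_i)z=g\theta(u_j)z$ with $|g|_{I^-}\le r$, then $g=\theta(u_iu_j^{-1})$. In view of \eqref{E:theta}, this also contradicts \eqref{E:sep}.

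By the maximality of $\cN^\pm$, there are points $a_i^\pm\in\cN^\pm$ with
$$d_{I^+}(u_iy,a_i^+)\le r/2,\qquad d_{I^-}\big(\theta(u_i)z,a_i^-\big)\le r/2.$$
By \eqref{E:sep2}, the points $a_1^+,\dots,a_M^+$ are distinct, and so are $a_1^-,\dots,a_M^-$. Therefore the $M$ events
$$\{a_i^+\in D^+\text{ and }a_i^-\in D^-\}$$
are independent, and each has probability $p^2$. By \eqref{E:M}, the probability that none of them occurs is at most
$$(1-p^2)^M\le e^{-cT^2}.$$
If one of them occurs, then \eqref{E:match} can be satisfied for $(y,z)$, even with $r/2$ on the right-hand sides.

\smallskip
{\sl Step 2: all pairs.} Let $R$ be an $e^{-2bT}$-dense subset of $\Omega_2$ with $\#R\le Ce^{2bT\dim G}$. The probability that the conclusion of Step 1 fails for some pair in $R\times R$ is at most $(\#R)^2e^{-cT^2}$, which tends to $0$. By \eqref{E:net} and Markov's inequality, \eqref{E:size} fails with probability at most $C/T$. So for large $T$ we can fix $D^\pm$ for which neither failure occurs.

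Now let $y,z\in\Omega_2$ be arbitrary. Write $y=gy'$ and $z=g'z'$, where $y',z'\in R$ and $|g|,|g'|\le e^{-2bT}$. Take $U$ and $a^\pm$ as provided by Step 1 for $(y',z')$. Then
$$d_{I^+}\big(\exp(U)y,\exp(U)y'\big)\le|\exp(U)g\exp(-U)|_{I^+}\le Ce^{bT}e^{-2bT}\le r/2$$
for large $T$. The same bound holds for $d_{I^-}\big(\exp(\theta U)z,\exp(\theta U)z'\big)$. This proves \eqref{E:match}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Fix $T$ so large that Proposition \ref{P:random} applies and
\begin{equation}\label{E:T}
e^{-\lambda T}\le\frac12,\qquad\frac{2\log T}{T}\le\varepsilon.
\end{equation}
Put $D=D^+\cup g_{-T}D^-$, which is a finite subset of $\Omega_3$. Define
$$Z_0=\Big\{z\in X:\min_{a\in D}d_{[0,T]}(g_{jT}z,a)\le\delta\ \text{ for all }j\in\ZZ\Big\},\qquad Z=\bigcup_{0\le t\le T}g_tZ_0.$$
The set $Z_0$ is closed, is contained in $\Omega_4$, and satisfies $g_TZ_0=Z_0$. Hence $Z$ is compact and invariant under the flow. We verify (i)--(iii) in turn.

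\subsection{The set $Z$ meets the $K$-orbits}

Let $x\in Q$. We construct points $x_j\in Kx$, $j\ge0$, starting from $x_0=x$, such that
\begin{equation}\label{E:ind}
y_j:=g_{jT}x_j\in\Omega_2,\qquad z_j:=g_{-jT}x_j\in\Omega_2.
\end{equation}
This holds for $j=0$. Given $x_j$, apply Proposition \ref{P:random} to $(y_j,z_j)$ to obtain $U_j\in B$ and $a_j^\pm\in D^\pm$. Put $V_j=\Ad(g_{-jT})U_j$, so that $\|V_j\|\le re^{-\lambda jT}$. By Lemma \ref{L:K}(2) there is $W_j\in\Lq$ with
$$\|W_j\|\le C_1re^{-\lambda jT},\qquad k_j:=\exp(W_j)\exp(V_j)\in K.$$
Set $x_{j+1}=k_jx_j$.

Let $w_j=\exp\big(\Ad(g_{jT})W_j\big)$. By \eqref{E:contr} and \eqref{E:theta},
$$|\theta(w_j)|_{[-T,0]}=|w_j|_{[0,T]}\le C_1r.$$
We have $k_j^{(jT)}=w_j\exp(U_j)$. Since $\theta(k_j)=k_j$, applying $\theta$ gives $k_j^{(-jT)}=\theta(w_j)\exp(\theta U_j)$. Consequently
$$g_{jT}x_{j+1}=w_j\exp(U_j)y_j,\qquad g_{-jT}x_{j+1}=\theta(w_j)\exp(\theta U_j)z_j.$$
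Since $(C_1+1)r=\delta/3$, it follows from \eqref{E:match} that
\begin{equation}\label{E:step}
d_{[0,T]}(g_{jT}x_{j+1},a_j^+)\le\delta/3,\qquad d_{[-T,0]}(g_{-jT}x_{j+1},a_j^-)\le\delta/3.
\end{equation}
As $g_{\pm T}a_j^\pm\in\Omega_1$, this implies \eqref{E:ind} for $j+1$, and the construction continues.

Next we bound the effect of the later steps on the segments already chosen. Fix $j\ge0$ and put $J=[-(j+1)T,(j+1)T]$. For $i\ge j+1$, the identity $\theta(k_i)=k_i$ together with \eqref{E:theta}, \eqref{E:contr} and \eqref{E:T} gives
$$|k_i|_J=|k_i|_{[0,(j+1)T]}\le C_1re^{-\lambda iT}+re^{-\lambda(i-j-1)T}\le\frac\delta3\,2^{-(i-j-1)}.$$
So the sequence $(x_i)$ converges to a point $x_\infty$ of the compact set $Kx$, and $d_J(x_\infty,x_{j+1})\le2\delta/3$. Combining this with \eqref{E:step}, we find that for all $j\ge0$,
$$d_{[0,T]}(g_{jT}x_\infty,a_j^+)\le\delta,\qquad d_{[0,T]}\big(g_{-(j+1)T}x_\infty,g_{-T}a_j^-\big)\le\delta.$$
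Thus $x_\infty\in Z_0$. This proves (i).

\subsection{The entropy of $Z$}

The argument is a form of Bowen's entropy expansiveness \cite{Bo2}. Let $n\ge1$. To each $z\in Z_0$ assign a word $(a_0,\dots,a_{n-1})\in D^n$ such that $d_{[0,T]}(g_{jT}z,a_j)\le\delta$ for $0\le j<n$. We claim that if $z$ and $z'$ receive the same word, then
\begin{equation}\label{E:word}
d_{[0,nT]}(z,z')\le2\delta.
\end{equation}
Indeed, for $0\le j<n$ we can write $g_{jT}z'=s_jg_{jT}z$ with $s_j\in B_{[0,T]}(2\delta)$. For $j<n-1$, the elements $s_j^{(T)}$ and $s_{j+1}$ both lie in $\{|g|\le2\delta\}$, and both carry $g_{(j+1)T}z\in\Omega_4$ to $g_{(j+1)T}z'$. By injectivity they are equal. Hence $s_j=s_0^{(jT)}$ for all $j<n$, so $|s_0|_{[0,nT]}\le2\delta$. This proves \eqref{E:word}.

Let $0<\rho\le\delta$, and let $E\subset Z_0$ be $(n,\rho)$-separated for the map $g_T$. The balls $B_{[0,nT]}(\rho/3)z$, $z\in E$, are then disjoint, and by Lemma \ref{L:vol} each has measure at least $c_\rho e^{-hnT}$, with $c_\rho>0$ independent of $n$. By \eqref{E:word}, those whose centers receive a given word lie in a single $d_{[0,nT]}$-ball of radius $3\delta$. That ball has measure at most $Ce^{-hnT}$. Therefore
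$$\#E\le Cc_\rho^{-1}(\#D)^n,$$
and the map $g_T$ has entropy at most $\log\#D$ on $Z_0$.

The system $(Z,g_T)$ is a factor of $(Z_0\times[0,T],\,g_T\times\mathrm{id})$, so the same bound holds on $Z$. Dividing by $T$ and using \eqref{E:size} and \eqref{E:T}, we obtain
$$\htop(Z)\le\frac{\log\#D}{T}\le\frac h2+\frac{2\log T}{T}\le\frac h2+\varepsilon.$$
This proves (ii).

\subsection{Time averages on $Z$}

Every $a\in D$ satisfies $\Delta_T^+(a)\le\varepsilon/2$, because $\Delta_T^+(g_{-T}x)=\Delta_T^-(x)$. By the choice of $\delta$, it follows that $\Delta_T^+\le3\varepsilon/4$ on $Z_0$. An orbit segment of length $S$ in $Z$ consists of segments of length $T$ starting in $Z_0$, together with two end pieces of length at most $T$. So the quantity in (iii) is at most
$$\frac{3\varepsilon}4+\frac{4T}{S}\max_i\|f_i\|_\infty,$$
which does not exceed $\varepsilon$ once $S$ is large. This completes the proof of Theorem \ref{T:main}.\qed

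\section{Applications to geodesic flows}\label{S:geo}

\subsection{Passing to the unit tangent bundle}

Let $G$ be the identity component of the isometry group of $\tilde Y$. It satisfies the assumptions of \S\ref{S:setup}, and $\tilde Y=K\backslash G$. The group $\Gamma=\pi_1(Y)\cap G$ has finite index in $\pi_1(Y)$ and is a torsion-free lattice in $G$. With $X=G/\Gamma$, the manifold $K\backslash X$ is a finite cover of $Y$. Let $\varpi:X\to Y$ be the natural map.

Choose a maximal abelian subspace $\La\subset\Lp$, and let $\cC$ be the set of vectors in a closed Weyl chamber of $\La$ that have length one in the metric of $\tilde Y$. Define
$$q:X\times\cC\to S(Y),\qquad q(x,\bv)=\frac{d}{dt}\Big|_{t=0}\varpi\big(\exp(t\bv)x\big).$$
We use the following standard facts (see \cite{Mau}).
\begin{itemize}
\item The map $q$ is continuous, proper and surjective. It carries the flow $(x,\bv)\mapsto(\exp(t\bv)x,\bv)$ to the geodesic flow, and $\pi\big(q(x,\bv)\big)=\varpi(x)$.
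\item The ergodic submanifolds are the sets $\E_\bv=q(X\times\{\bv\})$. We have $h(\E_\bv)=h_\bv$, and $m_{\E_\bv}$ is the image of $m$.
\item Each fiber of $q$ is a finite union of sets $K_\bv x\times\{\bv\}$, where $K_\bv$ is the centralizer of $\bv$ in $K$.
\end{itemize}

By \cite[Theorem 17]{Bo1}, the entropy of a compact system is at most the entropy of a factor plus the supremum of the entropies of the fibers. The fibers of $q$ have zero entropy, since the compact group $K_\bv$ commutes with $\exp(t\bv)$. Hence for every compact invariant set $\Lambda\subset S(Y)$,
\begin{equation}\label{E:lift}
\htop\big(q^{-1}(\Lambda)\big)=\htop(\Lambda).
\end{equation}

\subsection{Proofs of Theorems \ref{A1} and \ref{A2}}

\begin{proof}[Proof of Theorem \ref{A1}]
Let $Z=q^{-1}(\Lambda)$ and $h_0=\min_{\Lambda}h$. Choose $r\in(0,r_0/4]$ such that $4r$ is an injectivity radius for the projection of $Z$ to $X$. Call two points $(x,\bv),(x',\bv')\in Z$ {\sl separated} if
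$$\max_{|t|\le T}d\big(\exp(t\bv)x,\exp(t\bv')x'\big)>r,$$
and let $s(T)$ be the largest number of pairwise separated points. By \eqref{E:lift},
\begin{equation}\label{E:sT}
\limsup_{T\to\infty}\frac{\log s(T)}{2T}\le\htop(\Lambda).
\end{equation}

For $T\ge1$, partition $\cC$ into at most $CT^{\dim\La}$ sets $\cC_i$ of diameter at most $r/T$. For each $i$ choose a maximal family $E_i$ of pairwise separated points in $Z\cap(X\times\cC_i)$. Every $(x',\bv')\in Z\cap(X\times\cC_i)$ fails to be separated from some $(x,\bv)\in E_i$. Since $\bv$ and $\bv'$ commute, we then have
$$d\big(\exp(t\bv)x,\exp(t\bv)x'\big)\le r+|\exp(t(\bv-\bv'))|\le2r\qquad(|t|\le T).$$
Lemma \ref{L:log}(2), applied to the flow generated by $\bv$, gives $x'\in B_{[-T,T]}(2r)x$.

The map $Kg\mapsto\varpi(gx)$ is a local isometry. So by Lemma \ref{L:proj}, the set $\varpi\big(B_{[-T,T]}(2r)x\big)$ has volume at most $Ce^{-h_\bv T}\le Ce^{-h_0T}$. These sets cover $\pi(\Lambda)$, and therefore
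$$0<\vol\pi(\Lambda)\le CT^{\dim\La}s(T)e^{-h_0T}.$$
Together with \eqref{E:sT}, this gives $\htop(\Lambda)\ge h_0/2$.
\end{proof}

For the remaining proofs we need two classical facts. First, a subgroup of finite index in $\Gamma$ is a product of irreducible lattices in direct factors of $G$ \cite[Theorem 5.22]{Rag}. Second, an unbounded one-parameter subgroup is mixing on the quotient by an irreducible lattice \cite{HM}.

\begin{proof}[Proof of Theorem \ref{A2}]
Let $\E=\E_\bv$. Group the factors just mentioned according to whether or not $\bv$ has a nonzero component in them. This gives a decomposition $G=G_1\times G_2$ and a finite $G$-equivariant cover $X_1\times X_2\to X$, where $X_i=G_i/\Gamma_i$ and $G_2$ may be trivial. The group $(g_t)$ lies in $G_1$. It is mixing on $X_1$, since a product of mixing flows is mixing.

Choose compact sets $Q_i\subset X_i$ such that $Q_1\times Q_2$ contains the preimage of $Q$. Theorem \ref{T:main}, applied on $X_1$, gives a compact invariant set $Z_1$ with $\htop(Z_1)\le h_\bv/2+\varepsilon$ that meets $(K\cap G_1)x$ for every $x\in Q_1$. The flow is trivial on $X_2$, so $Z_1\times Q_2$ is invariant and has the same entropy as $Z_1$. Let $\Lambda$ be its image in $\E_\bv$. Then $\pi(\Lambda)\supset Q$, and the entropy bound holds because $\Lambda$ is a factor of $Z_1\times Q_2$.
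\end{proof}

\subsection{Proofs of Theorems \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\E=\E_\bv$. We may assume that $\varepsilon<\min\{1,h_\bv/2\}$. Since $Y$ is irreducible, $(g_t)$ is mixing on $X$. The measure $m_\E$ is therefore ergodic, and it has full support. So every proper closed invariant subset of $\E$ is null, and a finite union of such sets is again proper.

Let $\Lambda''$ be the union of $\Lambda'$ and the orbit closures of those points of $\Xi$ whose orbits are not dense in $\E$. Then $\Lambda''$ is a proper closed invariant set. Choose $f_0\in C_c(\E)$ that vanishes on $\Lambda''$ and has integral $1$. Apply Theorem \ref{T:main} to the compact set $\varpi^{-1}(Q)$ and the functions $f_i\circ q(\cdot,\bv)$, $0\le i\le l$, and put $\Lambda=q(Z\times\{\bv\})$. This set satisfies (1) and the conclusions of Theorem \ref{A2}.

Since $\varepsilon<1$, the function $f_0$ does not vanish identically on any orbit in $\Lambda$. Hence $\Lambda\cap\Lambda''=\emptyset$. Moreover $\Lambda\ne\E$. Otherwise $X$ would be compact, and by Lemmas \ref{L:log}(2) and \ref{L:vol} the flow on $X$ would have entropy at least $h_\bv$. Then \eqref{E:lift} would give $\htop(\Lambda)\ge h_\bv$, contrary to the entropy bound. So $\Lambda$ contains no point with dense orbit, and (2) follows.

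For the last assertion, repeat the construction, each time taking $\Lambda'$ to be the union of the sets already obtained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The map $\pi$ is Lipschitz, so $\pi(\Lambda)=Y$ implies $\dim\Lambda\ge n$. For the other inequality it suffices to show that every closed invariant set satisfies the familiar bound
\begin{equation}\label{E:dim}
\dim\Lambda\le1+2\htop(\Lambda).
\end{equation}
Indeed, here $h=n-1$, so the sets of Theorem \ref{A2} then have dimension at most $n+2\varepsilon$.

In the present case $\cC=\{\bv\}$, the nonzero eigenvalues of $\ad\bv$ are $\pm1$, and $\Lz$ is the sum of $\RR\bv$ and the Lie algebra of $K_\bv$. Fix a small $r>0$. By \eqref{E:lift} and Lemma \ref{L:log}(2), as $T\to\infty$ the set $q^{-1}(\Lambda)$ can be covered by at most $e^{2T(\htop(\Lambda)+o(1))}$ balls $B_{[-T,T]}(r)x$.

By Lemma \ref{L:log}(1), an element of $B_{[-T,T]}(r)$ has the form $\exp W$, where $\|W\|\le2r$ and the components of $W$ in $\Ln$ and $\theta\Ln$ have norm at most $2re^{-T}$. Hence $B_{[-T,T]}(r)x$ lies within distance $Ce^{-T}$ of the set $\{kg_sx:k\in K_\bv,\ |s|\le C\}$. Its image in $S(Y)$ thus lies within distance $Ce^{-T}$ of an orbit segment of bounded length, and can be covered by $Ce^T$ sets of diameter at most $Ce^{-T}$. So the upper box dimension of $\Lambda$ is at most $1+2\htop(\Lambda)$, which proves \eqref{E:dim}.
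\end{proof}

\end{document}
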